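\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spf}{Spf}

\title{Weierstrass preparation, Hurwitz trees\\ and the lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Brewis and Wewers attached a Hurwitz tree to every finite group of
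  automorphisms of the $p$-adic open disk which does not act freely. We give a
  short proof of their theorem, in which the depths of the tree are obtained
  by truncating a single identity between the distances of fixed points. The
  same identity shows in a few lines that their simple quaternion actions do
  not lift to characteristic zero.
\end{abstract}

\section{Introduction}

\subsection{Fixed points on the $p$-adic disk}

Consider a finite group $G$ of automorphisms of the open unit disk $\Ys$ over
a $p$-adic field. The points with nontrivial stabilizer form a finite set
$\Delta$, which we suppose to be nonempty. One may ask:
\begin{center}
  What does the position of $\Delta$ say about the ramification of the action?
\end{center}
For $G$ of order $p$ the answer is due to Green and Matignon \cite{GM}, and
Henrio \cite{Henrio} expressed it in the language of Hurwitz trees. Brewis and
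Wewers defined Hurwitz trees for all finite groups. Their main theorem
(\cite{BW}, Theorem 3.7) says that the depth and the Artin character of
$(\Ys,G)$ are those of a Hurwitz tree. We reprove it here as Theorem
\ref{mainthm}.

The proof in \cite{BW} begins with a theory of depth characters for open and
closed disks. A derivation of the reduced coordinate ring shows that the depth
is a class function, and a ramification filtration shows that it is positive.
Two comparison formulas then relate an open disk to a closed subdisk, and a
closed disk to a residue class. The tree is assembled by induction on
$\abs{\Delta}$, with the disk and the group changing at each step. There are
also more geometric approaches. They use semistable models (\cite{BW}, Remark
3.9; see \cite{Dang} for cyclic groups, with additional differential data) or
the Berkovich disk (Turchetti's thesis, summarized in \cite{Turchetti}).

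Our proof needs none of these tools, and it keeps the disk, the parameter $z$
and the group fixed. For $\sigma\neq 1$, the Weierstrass preparation theorem
gives
\begin{equation}\label{introeq}
   \mu_\sigma+\sum_{\sigma x=x}\val(x-y)=\val(\sigma y-y),
\end{equation}
where $\mu_\sigma$ is the Gauss valuation of $\sigma(z)-z$. Replace each term
$\val(\cdot)$ by $\min(r,\val(\cdot))$, and measure by how much the equation
now fails. Up to sign and summation over $G$, this error is the depth at
height $r$ on the path from the root to $y$. It is nonnegative because
truncation is subadditive, its slope in $r$ is a count of fixed points, and
its value at a leaf is given by \eqref{introeq} or by the derivative of the
underlying factorization. These three observations prove the theorem.

The theorem and the definitions are those of \cite{BW}, and we obtain the same
tree. Factoring $\sigma(z)-z$ is a standard device (\cite{Lubin}, \cite{GM}),
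which is used in \cite{BW} to compute the Artin character. Our contribution is
the truncation argument, which makes this factorization account for the depths
as well.

\subsection{The lifting problem}

The theorem gives an obstruction to lifting actions on $k[[z]]$ from
characteristic $p$ to characteristic zero. By studying densities on Hurwitz
trees, Brewis and Wewers found actions of the generalized quaternion groups
for which it does not vanish (\cite{BW}, Theorem 4.8). In Section
\ref{lifting} we deduce the obstruction. We then show directly, without trees,
that these actions do not lift: a lift would force $1/2+1/2+1/2\leq 1$.

\section{Hurwitz trees}

We recall the definitions from \cite{BW}, \S 2, for a finite group $G$ and a
prime $p$.

\subsection{Characters}

Let $R^+(G)$ be the set of characters of $G$ and $R(G,\QQ)$ its $\QQ$-linear
span. The elements of $R(G,\QQ)$ having nonnegative scalar product with every
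character form the subset $R^+(G,\QQ)$. A star denotes induction from a
subgroup to $G$.

Call a function $G\to\CC$ \emph{balanced} if its values add up to zero. Such a
function is determined by its values at the elements $\sigma\neq1$, and
induction preserves balanced class functions. An example is the augmentation
character $u_G$, the regular character minus the trivial one. If $X$ is a
transitive $G$-set with point stabilizer $H$, then $u_H^*$ is the regular
character minus the permutation character of $X$. Hence
\begin{equation}\label{ueq}
   u_H^*(\sigma)=-\abs{\{x\in X\mid \sigma x=x\}}\qquad(\sigma\neq1).
\end{equation}

For $\sigma\neq 1$ put
\[
   \gamma(\sigma):=\begin{cases}
      \dfrac{1}{p^{j-1}(p-1)}, & \text{if $\sigma$ has order $p^j$},\\[2ex]
      0, & \text{if the order of $\sigma$ is not a power of $p$}.
   \end{cases}
\]
This is the $p$-adic valuation of $\zeta-1$, for any root of unity $\zeta$ of
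the same order as $\sigma$. For a cyclic $p$-group $P$, let
$\delta_P^{\rm mult}$ be the balanced function on $P$ with value
$-\abs{P}\gamma(\sigma)$ at $\sigma\neq1$ (this is \cite{BW}, Definition 2.1).
On $P\setminus\{1\}$ it is a rational combination of indicator functions of
subgroups, so it lies in $R(P,\QQ)$ by \eqref{ueq}. If $P$ is the Sylow
$p$-subgroup of a cyclic subgroup $H\subset G$, the formula for an induced
class function reads
\begin{equation}\label{multeq}
   (\delta_P^{\rm mult})^*(\sigma)
     =-\gamma(\sigma)\cdot\abs{\{g\in G\mid g^{-1}\sigma g\in H\}}
   \qquad(\sigma\neq1).
\end{equation}
We may write $H$ in place of $P$ on the right because $\gamma$ is supported on
elements of $p$-power order.

\subsection{The axioms}

A \emph{metric tree} is a finite tree with a root $v_0$ lying on exactly one
edge $e_0$, together with a number $\epsilon_e\in\QQ_{\geq0}$ for each edge.
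Every edge $e$ is directed away from the root, from $s(e)$ to its
\emph{successor} $t(e)$, and we write $s(e)\to t(e)$. The \emph{leaves} are
the vertices without successor. One requires $\epsilon_e$ to vanish exactly
when $t(e)$ is a leaf.

\begin{defn}\label{treedef}
  A \emph{Hurwitz tree} $\T$ of type $(G,p)$ is a metric tree whose vertices
  $v$ carry a subgroup $G_v\subset G$, given up to conjugacy, and an element
  $\delta_v\in R^+(G,\QQ)$, and whose edges $e$ carry a character
  $a_e\in R^+(G)$, subject to the following axioms.
  \begin{itemize}
  \item[(H1)] If $v\to v'$, then $G_{v'}\subset G_v$ up to conjugacy. Both
    ends of $e_0$ carry the group $G$. If $v$ is neither the root nor a leaf,
    then $\sum_{v\to v'}[G_v:G_{v'}]>1$.
  \item[(H2)] The groups at the leaves are cyclic and nontrivial.
  \item[(H3)] If $t(e)$ is a leaf, then $a_e=u_{G_{t(e)}}^*$. Otherwise
    $a_e=\sum_{s(e')=t(e)}a_{e'}$.
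  \item[(H4)] Every edge satisfies
    $\delta_{t(e)}-\delta_{s(e)}=\epsilon_e\,(a_e-u_{G_{t(e)}}^*)$.
  \item[(H5)] At a leaf $b$ one has $\delta_b=(\delta_{P_b}^{\rm mult})^*$,
    with $P_b$ the Sylow $p$-subgroup of $G_b$.
  \end{itemize}
  The \emph{depth} of $\T$ is $\delta_\T:=\delta_{v_0}$ and its \emph{Artin
  character} is $a_\T:=a_{e_0}$.
\end{defn}

At a leaf the sum in (H1) is empty; the exclusion of this case is implicit in
\cite{BW}.

\section{Group actions on the disk}

\subsection{The fixed point identity}

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction
field $K$ of characteristic zero and algebraically closed residue field $k$ of
characteristic $p$. We extend the valuation to an algebraic closure $\Kb$,
with $\val(p)=1$ and $\val(0)=\infty$. By a point of the open disk
$\Ys=(\Spf R[[z]])\otimes K$ we mean an element $y\in\Kb$ with $\val(y)>0$.

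Let $G\subset\Aut_K(\Ys)$ be a finite group. Each $\sigma\in G$ acts on points
through a power series $\sigma(z)\in R[[z]]$. For $\sigma\neq1$ write
\[
   f_\sigma:=\sigma(z)-z=c_\sigma F_\sigma,\qquad
   c_\sigma\in R,\quad F_\sigma\in R[[z]]\setminus\pi R[[z]],
\]
and put $\mu_\sigma:=\val(c_\sigma)$ and $n_\sigma:=\ord_z(F_\sigma\bmod\pi)$.
The \emph{depth} $\delta_\Ys^G$ and the \emph{Artin character} $a_\Ys^G$ of
the action are the balanced functions with
\[
   \delta_\Ys^G(\sigma)=-\abs{G}\,\mu_\sigma,\qquad
   a_\Ys^G(\sigma)=-n_\sigma\qquad(\sigma\neq1).
\]
We do not need to know in advance that they are class functions.

Let $\Delta_\sigma$ be the set of points fixed by $\sigma$, and
$\Delta:=\bigcup_{\sigma\neq1}\Delta_\sigma$. The following lemma contains all
that we use about the disk. Its ingredients are well known (cf.\ \cite{GM},
\S II.1).

\begin{lem}\label{disklem}
  \begin{enumerate}
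  \item[(i)] We have $\val(\sigma x-\sigma y)=\val(x-y)$ for all $\sigma\in G$
    and all points $x,y$.
  \item[(ii)] The stabilizer $G_y$ of every point $y$ is cyclic.
  \item[(iii)] For $\sigma\neq1$ we have $\abs{\Delta_\sigma}=n_\sigma$, and
    every point $y$ satisfies
    \begin{equation}\label{identity}
       \mu_\sigma+\sum_{x\in\Delta_\sigma\setminus\{y\}}\val(x-y)=
       \begin{cases}
          \val(\sigma y-y), & \sigma y\neq y,\\
          \gamma(\sigma),   & \sigma y=y.
       \end{cases}
    \end{equation}
  \end{enumerate}
\end{lem}

\begin{proof}
  Every $f\in R[[z]]$ satisfies $\val(f(x)-f(y))\geq\val(x-y)$. Applying this
  to $\sigma$ and to $\sigma^{-1}$ gives (i).

  By the chain rule, $\sigma\mapsto\sigma'(y)$ is a homomorphism
  $G_y\to\Kb^\times$. An element $\sigma\neq1$ of its kernel would have an
  expansion $\sigma(y+t)=y+t+at^m+\cdots$ with $a\neq0$ and $m\geq2$. Then
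  $\sigma^N(y+t)=y+t+Nat^m+\cdots$, which is absurd for $N=\abs{G}$. So the
  homomorphism is injective, and (ii) follows.

  In particular, if $\sigma\neq1$ fixes $y$, then $\sigma'(y)$ is a root of
  unity of the same order as $\sigma$, and
  $\val(f_\sigma'(y))=\gamma(\sigma)<\infty$. Thus the zeros of $f_\sigma$ are
  simple. By Weierstrass preparation, $F_\sigma$ is the product of a unit
  $U\in R[[z]]^\times$ and a monic polynomial of degree $n_\sigma$ with all
  its roots in $\Ys$. Therefore $\abs{\Delta_\sigma}=n_\sigma$ and
  \[
      f_\sigma=c_\sigma\,U\prod_{x\in\Delta_\sigma}(z-x).
  \]
  To obtain \eqref{identity}, take the valuation of $f_\sigma(y)$ if
  $\sigma y\neq y$, and that of $f_\sigma'(y)$ if $\sigma y=y$.
\end{proof}

\subsection{The tree of clusters}

Suppose that the finite $G$-set $\Delta$ is nonempty. We use the usual tree of
balls of a finite ultrametric space, with the terminology of \cite{DDMM}. A
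\emph{cluster} is a set
\[
    \{x\in\Delta\mid\val(x-y)\geq r\},\qquad y\in\Delta,\ r\in\QQ.
\]
Any two clusters are nested or disjoint. The set $\Delta$ and its one-point
subsets are clusters.

Let $\tilde T$ be the tree whose vertices are the clusters and the whole disk
$\Ys$, which is the root. Each cluster $C$ is joined to the smallest vertex
$C^-$ strictly containing it. The only successor of the root is $\Delta$, and
the leaves are the one-point clusters. Every other cluster is the disjoint
union of its successors, of which there are at least two.

Define the \emph{height} of a vertex by $h(\Ys):=0$ and
\[
   h(C):=\min_{x,x'\in C}\val(x-x')\ \text{ if }\abs{C}\geq2,\qquad
   h(C):=h(C^-)\ \text{ if }\abs{C}=1 .
\]
A cluster $C$ with $\abs{C}\geq2$ contains every $x\in\Delta$ with
$\val(x-y)\geq h(C)$ for some $y\in C$, and its height is positive. Hence
$h(C)>h(C^-)$ in this case. For any cluster $C$ and any $y\in C$ we have
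\begin{equation}\label{gap}
   \val(x-y)\geq h(C)\ \text{ for }x\in C,\qquad
   \val(x-y)\leq h(C^-)\ \text{ for }x\in\Delta\setminus C.
\end{equation}
The first inequality is clear. For the second, note that the cluster
$\{x'\in\Delta\mid\val(x'-y)\geq\val(x-y)\}$ meets $C$ and contains $x$. So it
strictly contains $C$, and therefore contains $C^-$.

By Lemma \ref{disklem} (i), the group $G$ acts on $\tilde T$ and preserves
heights. We write $G_C$ for the stabilizer of a vertex $C$. Since $C$ and
$\sigma C$ have the same cardinality, distinct translates of a cluster are
disjoint.

\subsection{Truncation}

Let $\sigma\neq1$, let $C$ be a vertex of $\tilde T$ and choose
$y\in C\cap\Delta$. With $r:=h(C)$, put
\begin{equation}\label{lambdadef}
   \lambda_\sigma(C):=\mu_\sigma
      +\sum_{x\in\Delta_\sigma}\min\big(r,\val(x-y)\big)
      -\min\big(r,\val(\sigma y-y)\big).
\end{equation}
Below, $\one[\,\cdot\,]$ is $1$ if the statement in brackets holds and $0$
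otherwise.

\begin{prop}\label{keyprop}
  The number $\lambda_\sigma(C)$ does not depend on $y$, and it has the
  following properties.
  \begin{enumerate}
  \item[(i)] We have $\lambda_\sigma(\Ys)=\mu_\sigma$, and for every cluster
    $C$
    \[
       \lambda_\sigma(C)-\lambda_\sigma(C^-)=\big(h(C)-h(C^-)\big)
          \big(\abs{\Delta_\sigma\cap C}-\one[\sigma C=C]\big).
    \]
  \item[(ii)] For $y\in\Delta$ we have
    $\lambda_\sigma(\{y\})=\gamma(\sigma)\cdot\one[\sigma y=y]$.
  \item[(iii)] For every vertex $C$ we have $\lambda_\sigma(C)\geq0$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (i) At the root we have $r=0$, and all the minima vanish. For a cluster $C$,
  compute $\lambda_\sigma(C)$ and $\lambda_\sigma(C^-)$ with the same point
  $y\in C$. Let $x\in\Delta$. By \eqref{gap}, as $r$ passes from $h(C^-)$ to
  $h(C)$, the term $\min(r,\val(x-y))$ grows by $h(C)-h(C^-)$ if $x\in C$, and
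  is unchanged otherwise. This also applies to $x=\sigma y$, which lies in $C$
  exactly when $\sigma C=C$. The formula follows. Summing it along the path
  from the root to $C$ shows the independence of $y$.

  (ii) For $C=\{y\}$ we have $r=h(C^-)$. So \eqref{gap} gives
  $\val(x-y)\leq r$ for all $x\in\Delta\setminus\{y\}$, and only infinite
  values are truncated in \eqref{lambdadef}. If $\sigma y\neq y$, there are
  none, and the first case of \eqref{identity} gives $0$. If $\sigma y=y$, the
  term $x=y$ cancels the last term, and the second case of \eqref{identity}
  gives $\gamma(\sigma)$.

  (iii) We have $\val(\sigma y-y)=\mu_\sigma+\sum_{x\in\Delta_\sigma}\val(x-y)$.
  This is \eqref{identity} if $\sigma y\neq y$, and otherwise both sides are
  infinite. Now use that $t\mapsto\min(r,t)$ is subadditive on $[0,\infty]$
  and that $\min(r,\mu_\sigma)\leq\mu_\sigma$.
\end{proof}

\subsection{Construction of the Hurwitz tree}

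\begin{thm}[Brewis--Wewers]\label{mainthm}
  For every finite group $G\subset\Aut_K(\Ys)$ with $\Delta\neq\emptyset$, some
  Hurwitz tree $\T$ of type $(G,p)$ satisfies
  \[
       \delta_\T=\delta_\Ys^G\qquad\text{and}\qquad a_\T=a_\Ys^G.
  \]
\end{thm}

\begin{proof}
  Let $T:=\tilde T/G$. Its vertices are the $G$-orbits of vertices of
  $\tilde T$, and the orbit of a cluster $C$ is a successor of the orbit of
  $C^-$. This is a tree with a single edge at the root, and its leaves are the
  $G$-orbits in $\Delta$.

  Let $v$ be the orbit of $C$. We put $G_v:=G_C$ and let $\delta_v$ be the
  balanced function with
  \[
      \delta_v(\sigma):=-\sum_{g\in G}\lambda_\sigma(gC)\qquad(\sigma\neq1).
  \]
  If $v$ is not the root and $e$ is the edge ending at $v$, we put
  \[
      \epsilon_e:=\abs{G_C}\,\big(h(C)-h(C^-)\big),\qquad
      a_e:=\sum_{b}u_{G_b}^*\in R^+(G),
  \]
  where $b$ runs over the leaves equal to $v$ or beyond $v$. None of these
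  data depends on the choice of $C$ in $v$, apart from conjugation of $G_v$.
  The number $\epsilon_e$ is rational and nonnegative, and it vanishes exactly
  when $v$ is a leaf.

  Axiom (H3) holds by definition, and (H2) is Lemma \ref{disklem} (ii)
  together with the definition of $\Delta$. For (H1), we have
  $G_C\subset G_{C^-}$ and $G_\Ys=G_\Delta=G$. The successors of $v$
  correspond to the $G_C$-orbits of successors of $C$. So
  $\sum_{v\to v'}[G_v:G_{v'}]$ is the number of successors of $C$, which is at
  least two unless $v$ is the root or a leaf.

  Both sides of (H4) and (H5) are balanced functions, so it suffices to
  compare their values at $\sigma\neq1$. Let $e$ be the edge ending at $v$.
  The clusters in $v$ are disjoint, and their union is the union of the orbits
  $b$ occurring in $a_e$. Thus \eqref{ueq} gives
  \begin{equation}\label{aeq}
     a_e(\sigma)=-\sum_{C'\in v}\abs{\Delta_\sigma\cap C'},\qquad
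     u_{G_v}^*(\sigma)=-\sum_{C'\in v}\one[\sigma C'=C'].
  \end{equation}
  Apply Proposition \ref{keyprop} (i) to $gC$ and sum over $g\in G$. Each
  $C'\in v$ occurs $\abs{G_C}$ times, and we get
  \[
     \delta_{v}(\sigma)-\delta_{s(e)}(\sigma)
        =\epsilon_e\,\big(a_e(\sigma)-u_{G_v}^*(\sigma)\big).
  \]
  This is (H4). If the leaf $b$ is the orbit of $y\in\Delta$, then Proposition
  \ref{keyprop} (ii) gives
  \[
     \delta_b(\sigma)
       =-\gamma(\sigma)\cdot\abs{\{g\in G\mid g^{-1}\sigma g\in G_y\}}.
  \]
  By \eqref{multeq}, this is (H5).

  Following a path from $v$ to a leaf, we conclude from (H4) and (H5) that
  $\delta_v\in R(G,\QQ)$. For a character $\psi$, the scalar product
  $\gen{\psi,\delta_v}$ is therefore rational, and equals its real part:
  \[
     \gen{\psi,\delta_v}=\frac{1}{\abs{G}}\sum_{\sigma\neq1}
        \big(\psi(1)-\operatorname{Re}\psi(\sigma)\big)\cdot
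        \big(-\delta_v(\sigma)\big).
  \]
  The first factor is nonnegative because $\abs{\psi(\sigma)}\leq\psi(1)$, and
  the second by Proposition \ref{keyprop} (iii). So $\delta_v\in R^+(G,\QQ)$,
  and we have constructed a Hurwitz tree $\T$.

  Finally, for $\sigma\neq1$ we have $\delta_\T(\sigma)=-\abs{G}\mu_\sigma$ by
  Proposition \ref{keyprop} (i), and
  $a_\T(\sigma)=-\abs{\Delta_\sigma}=-n_\sigma$ by \eqref{aeq} and Lemma
  \ref{disklem} (iii).
\end{proof}

\begin{rem}
  The proof of Lemma \ref{disklem} (i) applies to every automorphism of the
  disk, so the metric tree and its groups do not depend on the parameter $z$.
  They determine the $a_e$ and the $\delta_v$, by (H3)--(H5). It follows that
  $\delta_\Ys^G$ is independent of $z$ and lies in $R^+(G,\QQ)$. These facts
  are the starting point in \cite{BW} (Lemmas 3.2 and 3.3); here they are
  consequences of the theorem.

  The successors of a cluster $C$ with $\abs{C}\geq2$ are its nonempty
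  intersections with the residue classes of the smallest closed disk
  containing $C$. These residue classes are the disks visited by the induction
  in \cite{BW}, and the edge lengths are normalized in the same way. So the
  two constructions give the same Hurwitz tree.
\end{rem}

\section{Applications to the lifting problem}\label{lifting}

\subsection{The Hurwitz tree obstruction}

Let $G$ be a nontrivial finite group and
$\phi:G\hookrightarrow\Aut_k(k[[z]])$ a faithful action. For $\sigma\neq1$ put
$i(\sigma):=\ord_z(\sigma(z)-z)\geq1$. The Artin character $a_\phi$ is the
balanced function with $a_\phi(\sigma)=-i(\sigma)$. One says that $\phi$
\emph{lifts} if it is the reduction of an $R$-linear action on $R[[z]]$, for a
discrete valuation ring $R$ of characteristic zero with residue field $k$.

Given a lift, we complete $R$ and obtain an action of $G$ on $\Ys$. (The
passage from functions to points replaces $\sigma$ by $\sigma^{-1}$, which
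does not change $i(\sigma)$.) As $\phi$ is faithful, $f_\sigma$ is nonzero
modulo $\pi$. Hence
\begin{equation}\label{lifteq}
    \mu_\sigma=0,\qquad \abs{\Delta_\sigma}=n_\sigma=i(\sigma)\geq1
    \qquad(\sigma\neq1).
\end{equation}
Theorem \ref{mainthm} now yields the obstruction of \cite{BW}, Theorem 4.2.

\begin{thm}
  If $\phi$ lifts, then $a_\phi$ is the Artin character of a Hurwitz tree of
  type $(G,p)$ and depth zero. \qed
\end{thm}

\subsection{Quaternion actions}

Let $p=2$ and let $G$ be the generalized quaternion group of order $2^{n+1}$,
with $n\geq2$. Fix $\tau\in G$ of order $2^n$. Every $\alpha\notin\gen{\tau}$
satisfies $\alpha^2=\tau^{2^{n-1}}$ and $\alpha\tau\alpha^{-1}=\tau^{-1}$.
Since $k^\times$ has no element of order two, every action $\phi$ of $G$ has
$i(\sigma)\geq2$ for all $\sigma\neq1$.

Let $\chi_0:G\to\{\pm1\}$ be the character with kernel $\gen{\tau}$. One of
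the conditions defining a \emph{simple} action (\cite{BW}, Definition 4.6) is
$\gen{\chi_0,a_\phi}=2$. Since
\[
   \gen{\chi_0,a_\phi}
     =\frac{1}{\abs{G}}\sum_{\sigma\neq1}\big(1-\chi_0(\sigma)\big)\,i(\sigma)
\]
is the mean of $i$ over $G\setminus\gen{\tau}$, this condition says that $i=2$
on that set. The next theorem therefore contains \cite{BW}, Theorem 4.8.

\begin{thm}\label{quatthm}
  If $i(\alpha)=2$ for some $\alpha\in G\setminus\gen{\tau}$, then $\phi$ does
  not lift.
\end{thm}

\begin{proof}
  Assume that there is a lift. The elements $\alpha$,
  $\beta:=\tau^{2^{n-2}}$ and $\beta\alpha$ have order four and the same
  square $\iota$, and any two of them generate a quaternion group of order
  eight. Stabilizers are cyclic, so $\Delta_\alpha$, $\Delta_\beta$ and
  $\Delta_{\beta\alpha}$ are pairwise disjoint subsets of $\Delta_\iota$. By
  \eqref{lifteq}, the set $\Delta_\alpha$ consists of two points $y,y'$. The
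  element $\beta$ normalizes $\gen{\alpha}$ and fixes neither of them, so
  $\beta y=\beta\alpha y=y'$.

  Put $S(\sigma):=\sum_{x\in\Delta_\sigma\setminus\{y\}}\val(x-y)$. As all
  $\mu_\sigma$ vanish, the second case of \eqref{identity} gives
  \[
      S(\iota)=1,\qquad \val(y'-y)=S(\alpha)=\tfrac12 .
  \]
  The first case gives $S(\beta)=S(\beta\alpha)=\val(y'-y)=\frac12$. All terms
  of $S(\iota)$ are positive, so
  \[
      \tfrac32=S(\alpha)+S(\beta)+S(\beta\alpha)\leq S(\iota)=1,
  \]
  a contradiction.
\end{proof}

\begin{rem}
  For completeness we recall why such actions exist, following \cite{BW},
  Proposition 4.7. Let $N:=\gen{\tau^2}$. The group $G/N\cong(\ZZ/2)^2$ acts on
  $k((t))$ by $t\mapsto t/(1+ct)$, $c\in\mathbb{F}_4$; call the fixed field
  $F$. The absolute Galois group of $F$ has $2$-cohomological dimension at
  most one, so its surjection onto $G/N$ lifts to a homomorphism to $G$
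  (\cite{SerreCG}, II, \S 2.2 and I, \S 3.4). This homomorphism is surjective
  because $N$ is the Frattini subgroup of $G$. We obtain a $G$-extension
  $k((z))/F$ containing $k((t))$. By \cite{SerreCL}, IV, Proposition 3, the
  mean of $i$ over a nontrivial coset of $N$ is $\ord_t(t/(1+ct)-t)=2$, where
  $c\neq0$ corresponds to the coset. So $i=2$ on $G\setminus N$, and Theorem
  \ref{quatthm} applies.
\end{rem}

\end{document}
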